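\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[british]{babel}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Setting}[Th]{Setting}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathbb{F}}

\title{Measurable embeddings of mapping class groups\\ via pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

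\begin{document}
\maketitle

\begin{abstract}
Gurieva proved that, for surfaces of complexity at least two, every measurable embedding of the mapping class group into itself is a measure equivalence. We give a short proof that treats all surfaces and all curves at once, by counting the supports of the Dehn twists about one pants decomposition. It also applies to two different surfaces of equal complexity.
\end{abstract}

\tableofcontents

\section*{Introduction}

Mapping class groups do not fit properly inside themselves. Ivanov and McCarthy \cite{IM} proved this for injective homomorphisms, Bowditch \cite{Bow} for quasi-isometric embeddings, and Gurieva \cite{Gur} for measurable embeddings. This article is about the last of these results.

Let $G$ and $H$ be countable groups. A \emph{measurable embedding coupling} of $H$ into $G$ is a standard measured space $(\Omega,m)$ with commuting, free, measure-preserving actions of $G$ and $H$. Both actions must have measurable fundamental domains, and that of $G$ must have finite positive measure. If the fundamental domain of $H$ has finite measure too, $\Omega$ is a \emph{measure equivalence coupling}. The basic example is $\Omega=G$ with $H$ a subgroup, which is a measure equivalence coupling exactly when $H$ has finite index. There are many others: $F_2$ measurably embeds into every nonamenable group \cite{GL}. In contrast, Kida \cite{Kid10} showed that mapping class groups are rigid for measure equivalence, and Gurieva built on his work to prove the following. For a surface $\Sigma$ of genus $g$ with $p$ marked points, we write $\kappa(\Sigma)=3g-3+p$.

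\begin{Theorem}[Gurieva {\cite[Theorem~1]{Gur}}]\label{main}
Let $\Sigma$ be a connected orientable finite-type surface without boundary, with $\kappa(\Sigma)\geq 2$. Every measurable embedding coupling of $\Mod(\Sigma)$ into itself is a measure equivalence coupling.
\end{Theorem}

Our argument does not use that the two surfaces are the same, so we prove a more general statement. Here $\CC(\Sigma)$ is the curve graph.

\begin{Theorem}\label{two}
Let $\Sigma'$ and $\Sigma$ be two such surfaces, with $\kappa(\Sigma')\geq\kappa(\Sigma)\geq 2$. If $\Omega$ is a measurable embedding coupling of $\Mod(\Sigma')$ into $\Mod(\Sigma)$, then $\CC(\Sigma')$ and $\CC(\Sigma)$ are isomorphic and $\Omega$ is a measure equivalence coupling.
\end{Theorem}

That the complexities must then be equal is \cite[Corollary~4]{Gur}. Distinct surfaces of equal complexity are not treated there.

As in \cite{Gur}, the task is to show that the coupling matches Dehn twists with Dehn twists. A theorem of Shackleton \cite{Sha} then yields an equivariant map from $\Omega$ to the set of isomorphisms of curve graphs, in the spirit of \cite{Fur,Kid10}, and the result follows. For the matching, Gurieva handles complexity $2$ separately. In higher complexity she studies maximal decompositions into subsurfaces and their dual trees, solves an extremal problem for the so-called leaf curves, and then passes to the other types of curves. All of this rests on Kida's classification of subgroupoids.

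We replace it with a count. Each element of the source group has a \emph{support} on $\Sigma$, which is a finite set of curves and subsurfaces depending on $x\in\Omega$. Consider the twists about a pants decomposition $a_1,\dots,a_k$ of $\Sigma'$. They commute, so their supports have at most $\kappa(\Sigma)\leq k$ elements in total. On the other hand, each of the $k$ supports has an element that belongs to none of the others. Indeed, if the support of $a_1$ were covered by the others, we could move $a_1$ by a twist fixing $a_2,\dots,a_k$ and obtain a free group that acts amenably. So each support has exactly one element, and this element has to be a curve.

No groupoids are needed. Apart from textbook material, the proof relies on Theorems~\ref{pure}, \ref{rigid} and~\ref{amenable} below, on which \cite{Gur} also depends.

\paragraph{Related work.}
The count is modelled on the use of abelian subgroups of maximal rank in the study of injective homomorphisms \cite{IM,Irm,AS}. Supports are used to constrain embeddings of right-angled Artin groups in \cite{KK} and, in the measurable setting, in \cite{AGH}. Our supports are a form of the canonical reduction systems of \cite{BLM,Iva92}, which Kida \cite{Kid08} extended to the measurable setting; the description by a filled subsurface comes from \cite{HH}. Lemma~\ref{laminations} and Proposition~\ref{obstruction} are variants of results of Kida \cite{Kid08}, who follows a method of Adams \cite{Ada}, and we prove them directly. Section~\ref{conclusion} follows \cite{Gur}. The new point is Lemma~\ref{private}, which makes the count work although the rank of an abelian group is invisible to a coupling.

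\paragraph{Structure of the paper.}
Section~\ref{background} lists the facts about surfaces that we quote. Section~\ref{supports} defines supports and proves an obstruction for free groups. Section~\ref{twists} contains the count, and Section~\ref{conclusion} deduces the theorems.

\paragraph{Statement on large language models.}
This article, including its proofs, was produced by a large language model.

\section{Background on mapping class groups}\label{background}

\subsection{Curves and mapping classes}

Surfaces are as in Theorem~\ref{main}, except that their complexity may be $1$, and marked points are treated as punctures. A \emph{curve} is an isotopy class of essential simple closed curves. Two curves are \emph{disjoint} if their intersection number $i$ is zero. A \emph{multicurve} is a possibly empty set of pairwise disjoint curves. It has at most $\kappa(\Sigma)$ elements, with equality for \emph{pants decompositions}. The stabiliser of a pants decomposition in $\Mod(\Sigma)$ is virtually abelian.

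A \emph{domain} of $\Sigma$ is a component of the complement of a multicurve, taken up to isotopy, that is not a pair of pants. A domain $Q$ is a surface of positive complexity. Its curves, which do not include those on its boundary, form a subset $\CC(Q)$ of $\CC(\Sigma)$.

Any set $A$ of curves \emph{fills} a subsurface $W(A)$, which may be disconnected and have annular components, and some finite subset of $A$ fills the same subsurface. If $A$ is finite, then only finitely many of the curves lying in $W(A)$, boundary curves included, have a given total intersection number with $A$.

We write $t_a=T_a^2$ for the square of the Dehn twist about a curve $a$. The following facts can be found in \cite[Chapter~3]{FM}. We have $ht_ah^{-1}=t_{ha}$ for $h\in\Mod(\Sigma)$, and $i(t_b^na,a)=2|n|\,i(a,b)^2$. The elements $t_a$ and $t_b$ commute if $a$ and $b$ are disjoint, and otherwise generate a free group of rank $2$.

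Let $\Mod^0(\Sigma)$ be the finite-index subgroup of $\Mod(\Sigma)$ that acts trivially on $H_1(\Sigma,\mathbb Z/3\mathbb Z)$.

\begin{Th}[Ivanov \cite{Iva92}; see also {\cite[Section~2]{Kid10}}]\label{pure}
If $g\in\Mod^0(\Sigma)$ preserves a finite set of curves, then it fixes each of them. If $g$ preserves a multicurve, then it preserves each complementary component.
\end{Th}

\begin{Th}[Ivanov \cite{Iva97}, Korkmaz \cite{Kor}, Luo \cite{Luo}; Shackleton {\cite[Theorem~1]{Sha}}]\label{rigid}
Assume that $\kappa(\Sigma')\geq\kappa(\Sigma)\geq2$.
\begin{enumerate}
\item The map $\Mod(\Sigma)\to\operatorname{Aut}\CC(\Sigma)$ has finite kernel and finite-index image.
\item An injective map $\CC(\Sigma')\to\CC(\Sigma)$ that sends disjoint curves to disjoint curves is a graph isomorphism.
\end{enumerate}
\end{Th}

Shackleton shows that such a map comes from a homeomorphism, with exceptions involving the twice-punctured torus and the closed surface of genus $2$. These do not affect Point~2, because the two surfaces have the same curve graphs as the spheres with five and six punctures \cite{Luo}.

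\subsection{Laminations}

Let $Q$ be a surface of positive complexity. Let $\ML(Q)$ be the space of nonzero compactly supported measured laminations, and $\PML(Q)$ its projectivisation, which is compact and metrisable. The intersection number extends continuously and homogeneously to $\ML(Q)$. If a set of curves fills $Q$, then every $\lambda\in\ML(Q)$ has positive intersection with one of them.

We call $\lambda$ \emph{filling} if $i(\lambda,\gamma)>0$ for all $\gamma\in\CC(Q)$. In that case, $i(\lambda,\mu)=0$ if and only if $\lambda$ and $\mu$ have the same underlying geodesic lamination. The geodesic laminations that underlie filling ones are the \emph{ending laminations}. They form a space $\EL(Q)$, which is the Gromov boundary of the curve graph of $Q$ (of the Farey graph if $\kappa(Q)=1$), and the map that forgets the measure is continuous. See \cite{FLP,Kla} or \cite[Chapter~3]{Kid08}.

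\begin{Th}[Kida {\cite[Theorem~1.4]{Kid08}}, Hamenst\"adt {\cite[Corollary~2]{Ham}}]\label{amenable}
The Borel space $\EL(Q)$ is standard. For every finite Borel measure $\beta$ on it, there are Borel maps $p_n:\EL(Q)\to\Prob(\Mod(Q))$ such that
\[
\|p_n(gz)-g\,p_n(z)\|_1\longrightarrow0\qquad\text{for all $g\in\Mod(Q)$ and $\beta$-almost all $z$.}
\]
\end{Th}

The references say that the action is amenable for every quasi-invariant measure. The statement above is the equivalent Reiter condition \cite{AR}, for a quasi-invariant measure dominating~$\beta$.

\section{Supports in a measurable embedding}\label{supports}

\begin{Setting}\label{setting}
Let $\kappa(\Sigma)\geq2$, $G=\Mod(\Sigma)$ and $G^0=\Mod^0(\Sigma)$. Let $(\Omega,m)$ be a measurable embedding coupling of a countable group $H$ into $G$, with fundamental domains $D$ for $G$ and $D_H$ for $H$. Statements about points of $\Omega$ are meant almost everywhere.
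\end{Setting}

The group $H$ preserves the finite measures of $\Omega/G$ and $\Omega/G^0$, so Poincar\'e recurrence applies to $G^0$-invariant subsets of $\Omega$. A \emph{field} is a $G$-equivariant measurable map $x\mapsto F_x$ from $\Omega$ to a Borel $G$-space. It is \emph{invariant} under $h\in H$ if $F_{hx}=F_x$.

\subsection{Periodic curves and supports}

For $t\in H$, let $\II(t)$ be the collection of $t$-invariant fields of finite, possibly empty, sets of curves of $\Sigma$. It is closed under finite unions. For each curve $\gamma$, countably many of the sets $\{x\mid\gamma\in F_x\}$, $F\in\II(t)$, exhaust their essential union. As there are countably many curves, there is an increasing sequence $F^n(t)$ in $\II(t)$ whose union
\[
P_x(t)=\bigcup_n F^n_x(t)
\]
contains every member of $\II(t)$ almost everywhere. This property determines the field $P(t)$ up to null sets.

\begin{Def}
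Let $\sigma_x(t)$ be the multicurve formed by the curves of $P_x(t)$ that are disjoint from all curves of $P_x(t)$. A domain $Q$ is \emph{active} for $t$ at $x$ if it is a component of $\Sigma\setminus\sigma_x(t)$ and $\CC(Q)\cap P_x(t)=\varnothing$. The \emph{support} $S_x(t)$ is the finite set whose elements are the curves of $\sigma_x(t)$ and the active domains.
\end{Def}

When $\Omega$ comes from an injective homomorphism $f$, these are the periodic curves, the canonical reduction system and the pseudo-Anosov components of $f(t)$.

A field $F$ is in $\II(hth^{-1})$ if and only if $x\mapsto F_{hx}$ is in $\II(t)$. Hence $P_{hx}(hth^{-1})=P_x(t)$, and
\begin{equation}\label{natural}
S_{hx}(hth^{-1})=S_x(t)\qquad\text{for all }h,t\in H.
\end{equation}
In particular, the field $S(t)$ is invariant under the centraliser of $t$.

\begin{Lemma}\label{off}
A curve belongs to $P_x(t)$ if and only if it is disjoint from $\sigma_x(t)$ and is not a curve of an active domain.
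\end{Lemma}

\begin{proof}
The condition is necessary by definition. For the converse, let $F\in\II(t)$ and $k\geq0$. The curves lying in $W(F_x)$ whose total intersection number with $F_x$ is at most $k$ form another field in $\II(t)$. So every curve lying in $W(F_x)$ belongs to $P_x(t)$. The subsurface $W=W(P_x(t))$ is filled by some $F^n_x(t)$, so $P_x(t)$ is exactly the set of curves lying in $W$.

The essential boundary curves of $W$ therefore belong to $\sigma_x(t)$, and each component of $\Sigma\setminus\sigma_x(t)$ lies either inside or outside $W$. Thus a component that contains one curve of $P_x(t)$ has all its curves in $P_x(t)$.
\end{proof}

\begin{Lemma}\label{commuting}
Let $t_1,\dots,t_k\in H$ commute, and let $R=\bigcup_jS_x(t_j)$. The curves in $R$ form a multicurve $\sigma$, and the domains in $R$ are components of $\Sigma\setminus\sigma$. In particular, $\#R\leq\kappa(\Sigma)$.
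\end{Lemma}

\begin{proof}
By \eqref{natural}, each $\sigma(t_l)$ belongs to $\II(t_j)$, so $\sigma\subseteq P_x(t_j)$ for all $j$. Hence $\sigma$ is disjoint from every $\sigma_x(t_j)$ and contains no curve of a domain active for $t_j$. This proves the first assertion. Adding to $\sigma$ one curve from each domain in $R$ gives a multicurve with $\#R$ elements.
\end{proof}

\subsection{Ending laminations in active domains}

Let $\EE$ be the disjoint union of the spaces $\EL(Q)$ over the countably many domains $Q$ of $\Sigma$.

\begin{Lemma}\label{laminations}
For every $t\in H$ there is a field $\Lambda(t)$ of finite subsets of $\EE$, invariant under the centraliser $Z$ of $t$, such that $\Lambda_x(t)$ meets $\EL(Q)$ whenever $Q$ is active for $t$ at $x$.
\end{Lemma}

\begin{proof}
Consider the measurable $G$-equivariant families of probability measures $\nu_{x,Q}$ on $\PML(Q)$, indexed by the pairs $(x,Q)$ with $Q$ active at $x$. Such a family can be prescribed freely for $x\in D$. So these families form a nonempty weak-$*$ compact convex set, in the dual of the space of equivariant families of continuous functions $f_{x,Q}$ with $\int_D\sum_Q\|f_{x,Q}\|_\infty\,dm<\infty$. The element $t$ acts on this set by the adjoint of an isometry. The Markov--Kakutani theorem gives a $t$-invariant family $\nu$.

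Replace $\nu_{x,Q}$ by $\sum_{z\in Z}\varepsilon_z\nu_{zx,Q}$, where the $\varepsilon_z$ are positive and have sum $1$. The family is still $t$-invariant, and now $\nu_{zx,Q}$ and $\nu_{x,Q}$ have the same null sets for all $z\in Z$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $\eta_{x,Q}$ be a measurable, $G$-equivariant and $t$-invariant family of finite measures on the countable set of nonempty finite subsets of $\CC(Q)$, for $Q$ active at $x$. Then $\eta=0$.
\end{itemize}
Indeed, the union of the atoms of maximal mass of the nonzero measures $\eta_{x,Q}$ defines a field in $\II(t)$. It consists of curves of active domains, so it is empty.

If $\lambda\in\PML(Q)$ is not filling, the curves of $Q$ that have zero intersection with $\lambda$ fill a nonempty proper subsurface of $Q$. Its boundary curves in $\CC(Q)$ form a nonempty finite set, which is a Borel and equivariant function of $\lambda$. Push forward by this function the restriction of $\nu_{x,Q}$ to the nonfilling laminations. By $(*)$, $\nu_{x,Q}$ is concentrated on filling laminations. Let $\bar\nu_{x,Q}$ be its image on $\EL(Q)$.

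Next, let $\lambda_1,\lambda_2,\lambda_3\in\PML(Q)$ be filling, with distinct images in $\EL(Q)$. They have unique representatives in $\ML(Q)$ whose three pairwise intersection numbers equal $1$. The function $\mu\mapsto\sum_j i(\lambda_j,\mu)$ is positive on $\ML(Q)$, so by compactness of $\PML(Q)$ it is bounded below by a positive multiple of hyperbolic length. It therefore attains its minimum over $\CC(Q)$ on a nonempty finite set, which is a Borel and equivariant function of the triple. By $(*)$, such triples are null for $\nu_{x,Q}^{\otimes3}$. Hence $\bar\nu_{x,Q}$ is carried by one or two points.

Let $\Lambda_x(t)$ be the set of atoms of the measures $\bar\nu_{x,Q}$. It depends only on their null sets, so it is $Z$-invariant.
\end{proof}

\subsection{An obstruction for free groups}

\begin{Prop}\label{obstruction}
Let $s,t\in H$ generate a free group of rank $2$, and let $\Lambda$ be a field of finite subsets of $\EE$ that is invariant under $s$ and $t$. Then for almost every $x$, there is no multicurve $\tau\subseteq P_x(s)\cap P_x(t)$ such that $\Lambda_x$ meets $\EL(Q)$ for every domain $Q$ among the components of $\Sigma\setminus\tau$.
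\end{Prop}

\begin{proof}
Suppose otherwise. By countability, there are a multicurve $\tau$ with complementary domains $Q_1,\dots,Q_r$ (possibly $r=0$), finite sets of curves $A,B\supseteq\tau$, fields $F\in\II(s)$ and $F'\in\II(t)$, and a set $U$ of positive measure inside a $G$-translate of $D$, such that for all $u\in U$,
\[
F_u=A,\qquad F'_u=B,\qquad \Lambda_u\cap\EL(Q_j)\neq\varnothing\quad(1\leq j\leq r).
\]
Let $L$ be the stabiliser of $\tau$ in $G^0$, and let $Y=LU$. We construct an action of the free group $\FF$ of rank $2$ on $Y$, and deduce from it that $\FF$ is amenable.

\medskip
\textbf{Step 1: the action.} Let $\tilde s$ and $\tilde t$ be the first return maps of $s$ and $t$ to $G^0U$. They are measure-preserving bijections of $G^0U$ that commute with $G^0$. Let $u\in U$, and write $\tilde s^{\pm1}u=gu'$ with $g\in G^0$ and $u'\in U$. Since $F$ is $s$-invariant, $gA=F_{gu'}=F_u=A$, so $g\in L$ by Theorem~\ref{pure}. Thus $\tilde s$ preserves $Y$, and likewise so does $\tilde t$. They define an action of $\FF$ on $Y$ that commutes with $L$ and leaves $\Lambda$ invariant.

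A nontrivial reduced word in $\tilde s,\tilde t$ moves a given point by a word in $s,t$ of the same shape: the exponents change, but their signs do not. This word is nontrivial in $H$, so $\FF$ acts freely, and its orbits lie in $H$-orbits. Enumerate $H=\{h_1,h_2,\dots\}$, and select in each $\FF$-orbit the point lying in $h_jD_H$ with $j$ least. This gives a measurable fundamental domain for $\FF$, hence a positive unital $\FF$-equivariant map
\begin{equation}\label{first}
\ell^\infty(\FF)\longrightarrow L^\infty(Y).
\end{equation}

\textbf{Step 2: removing the twists about $\tau$.} By Theorem~\ref{pure}, $L$ preserves each $Q_j$, so it maps to $M=\prod_j\Mod(Q_j)$. The kernel $N$ fixes a pants decomposition, so it is amenable. Averaging over F\o lner sets of $N$ and taking a weak-$*$ limit along an ultrafilter gives a positive unital map
\begin{equation}\label{second}
L^\infty(Y)\longrightarrow L^\infty(Y/N).
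\end{equation}
It is $\FF$-equivariant, because $\FF$ commutes with $N$ and acts by weak-$*$ continuous operators.

\medskip
\textbf{Step 3: an invariant mean on $Y/N$.} For $y\in Y$, let $\xi^j_y$ be the uniform probability measure on $\Lambda_y\cap\EL(Q_j)$. Theorem~\ref{amenable}, applied to $\beta=\int_U\xi^j_u\,dm(u)$, gives maps $p^j_n$. Set
\[
q_n(y)=\bigotimes_j\int p^j_n\,d\xi^j_y\ \in\Prob(M).
\]
Then $q_n$ is $\FF$-invariant, and $\|q_n(cu)-c\,q_n(u)\|_1\to0$ for all $c\in L$ and almost all $u\in U$. Since $L/N$ is a subgroup of $M$, there is an $L$-equivariant map $M\to L/N$. Pushing forward by it, we may assume that $q_n$ takes values in $\Prob(L/N)$.

Define $f_n(l^{-1}u)=q_n(u)(lN)$ for $l\in L$ and $u\in U$. This is a nonnegative function on $Y/N$ with integral $m(U)$. Fix $w\in\FF$, and write $wu=c_u^{-1}u'$ with $c_u\in L$ and $u'\in U$. As $u'=wc_uu$, we have $f_n(wl^{-1}u)=q_n(u')(c_ulN)=q_n(c_uu)(c_ulN)$. By dominated convergence,
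\[
\|f_n\circ w-f_n\|_{L^1(Y/N)}=\int_U\|q_n(c_uu)-c_u\,q_n(u)\|_1\,dm(u)\longrightarrow0 .
\]
So any weak-$*$ cluster point of $f_n/m(U)$ is an $\FF$-invariant mean on $L^\infty(Y/N)$. Composing it with \eqref{first} and \eqref{second} gives an invariant mean on $\FF$, a contradiction.
\end{proof}

\section{Supports of Dehn twists}\label{twists}

We remain in Setting~\ref{setting}, now with $H=\Mod(\Sigma')$ and $k=\kappa(\Sigma')\geq\kappa(\Sigma)$. For a curve $a$ of $\Sigma'$, we write $S_x(a)$, $P_x(a)$ and $\Lambda_x(a)$ for the objects attached to $t_a$.

\begin{Lemma}\label{private}
Let $a_1,\dots,a_k$ be a pants decomposition of $\Sigma'$. For almost every $x$, the set $S_x(a_1)$ is not contained in $R_x=\bigcup_{j\geq2}S_x(a_j)$.
\end{Lemma}

\begin{proof}
Write $a=a_1$, and choose a curve $b$ that intersects $a$ and is disjoint from $a_2,\dots,a_k$. Both $t_a$ and $t_b$ commute with $t_{a_2},\dots,t_{a_k}$. So they leave invariant the fields $R$ and $\Lambda=\bigcup_{j\geq2}\Lambda(a_j)$.

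Suppose that the $G$-invariant set $V=\{x\mid S_x(a)\subseteq R_x\}$ has positive measure. By Poincar\'e recurrence, so does $V\cap t_b^nV$ for some $n\geq1$. The curve $a'=t_b^na$ intersects $a$. Hence $t_a$ and $t_{a'}=t_b^nt_at_b^{-n}$ generate a free group of rank $2$, and this group leaves $\Lambda$ invariant.

Let $x=t_b^ny$ with $x,y\in V$. Then $S_x(a)\subseteq R_x$, and by \eqref{natural},
\[
S_x(a')=S_y(a)\subseteq R_y=R_x .
\]
By Lemma~\ref{commuting}, the curves in $R_x$ form a multicurve, and the domains in $R_x$ are components of its complement. Enlarge this multicurve to a multicurve $\tau$ by adding a pants decomposition of every other component. Lemma~\ref{off} gives $\tau\subseteq P_x(a)\cap P_x(a')$. The domains among the components of $\Sigma\setminus\tau$ are those in $R_x$, and $\Lambda_x$ meets $\EL(Q)$ for each such domain $Q$ by Lemma~\ref{laminations}. This contradicts Proposition~\ref{obstruction}.
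\end{proof}

\begin{Prop}\label{key}
For almost every $x$, there is a graph isomorphism $\Phi_x:\CC(\Sigma')\to\CC(\Sigma)$ such that $S_x(a)=\{\Phi_x(a)\}$ for every curve $a$ of $\Sigma'$.
\end{Prop}

\begin{proof}
There are countably many curves, so we may discard a null set for each pants decomposition and for each pair of curves. Let $a_1,\dots,a_k$ be a pants decomposition of $\Sigma'$. By Lemma~\ref{private}, each $S_x(a_j)$ has an element that lies in none of the others. By Lemma~\ref{commuting}, their union has at most $\kappa(\Sigma)\leq k$ elements. Hence the sets $S_x(a_j)$ are $k$ distinct singletons.

If $S_x(a_j)$ consisted of a domain, then $\sigma_x(t_{a_j})$ would be empty and this domain would be $\Sigma$. By Lemma~\ref{commuting}, the union would be $\{\Sigma\}$, whereas it has $k\geq2$ elements. So each $S_x(a_j)$ consists of one curve.

Every multicurve extends to a pants decomposition. Thus $S_x(a)=\{\Phi_x(a)\}$ defines a map $\Phi_x$ between the sets of curves, and this map sends distinct disjoint curves to distinct disjoint curves. Suppose that two intersecting curves $a$ and $b$ have the same image $\gamma$. By Lemma~\ref{off}, any pants decomposition of $\Sigma$ containing $\gamma$ lies in $P_x(a)\cap P_x(b)$. Proposition~\ref{obstruction}, with $\Lambda=\varnothing$, rules this out. So $\Phi_x$ is injective, and it is an isomorphism by Theorem~\ref{rigid}.
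\end{proof}

\section{Conclusion}\label{conclusion}

Theorem~\ref{main} is the case $\Sigma'=\Sigma$ of Theorem~\ref{two}, which we now prove.

\begin{proof}[Proof of Theorem~\ref{two}]
We keep the notation of Section~\ref{twists}. By Proposition~\ref{key}, the set $I$ of isomorphisms $\CC(\Sigma')\to\CC(\Sigma)$ is nonempty, and we have a measurable map $\Phi:\Omega\to I$. Since supports are fields and satisfy \eqref{natural},
\[
\Phi_{(g,h)x}=g\,\Phi_x\,h^{-1}\qquad\text{for all }(g,h)\in G\times H .
\]
By Theorem~\ref{rigid}, $H$ has finitely many orbits on $I$, and the stabiliser in $G$ of any point of $I$ has the same finite order $e$. For $\varphi\in I$,
\[
m\big(\Phi^{-1}(\varphi)\big)=\sum_{g\in G}m\big(\Phi^{-1}(g^{-1}\varphi)\cap D\big)\leq e\,m(D)<\infty .
\]
Let $K\subseteq I$ be a finite set that meets every $H$-orbit. Then $E=\Phi^{-1}(K)$ has finite measure and its $H$-translates cover $\Omega$. Therefore
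\[
m(D_H)\leq\sum_{h\in H}m(D_H\cap h^{-1}E)=m(E)<\infty ,
\]
so $\Omega$ is a measure equivalence coupling.
\end{proof}

\end{document}
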